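\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{\bf A short proof of the detection threshold in distributed
Gaussian models with 1-bit communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Szab\'o, Vuursteen and van Zanten determined how large a signal in Gaussian
noise must be to be detected by machines that share a public coin and send one
bit each. We give a short, elementary proof of their result, for all values of
the parameters and with better constants. The lower bound follows from the
inequalities of Pinsker and Bessel. The upper bound is attained by two voting
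rules.
\end{abstract}

\section{Introduction}

When data are held at several sites and only short messages can be collected,
some statistical power is lost. Quantifying this loss is the subject of
decentralized detection, which goes back at least to \cite{TS81}. A basic
high-dimensional example is the normal-means model, in which $n$ independent
$N_d(\mu,I_d)$ observations are used to test $\mu=0$ against
$\|\mu\|\ge\rho$. With all the data in one place, the smallest detectable
$\rho^2$ is of order $\sqrt d/n$, see \cite{Baraud02}.

Suppose instead that the observations are split evenly over $m$ machines, which
share a source of randomness and report one bit each. Szab\'o, Vuursteen and van
Zanten \cite{SVZ22} showed that the threshold becomes
\begin{equation}\label{eq:rate}
\rho^2\asymp \frac{\sqrt{d(m\wedge d)}}{n}.
\end{equation}
Acharya, Canonne and Tyagi \cite{ACT20} independently treated the case $m=n$.
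The rates for messages of any length, with public or private coins, were
established in \cite{SVZ23}. Protocols for heterogeneous machines and limited
shared randomness are given in \cite{CN26}.

We know of three approaches to the lower bound in \eqref{eq:rate}. The proof in
\cite{SVZ22} splits a mutual information into a testing term and an estimation
term. Each needs its own strong data processing inequality, and the first of
these rests on a sub-Gaussian estimate for a mixture likelihood ratio. The proof
in \cite{ACT20} is based on a Taylor expansion (see the comparison in
\cite{SVZ23}). The proof in \cite{SVZ23} uses a Gaussian prior and an inequality
of Brascamp--Lieb type. For the upper bound, \cite{SVZ22} uses three tests, one
of which is analysed through a Poisson mixture representation and a local limit
theorem.

In this paper we prove both halves of \eqref{eq:rate} without these tools. For
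the lower bound we compare the null hypothesis with each fixed signal, and only
afterwards average over the signs of its coordinates. Given the signal and the
coin, the bits are independent, so Pinsker's inequality reduces the problem to a
single bit. Writing $e^x=\cosh x+\sinh x$ in each coordinate splits the local
likelihood ratio into functions of different parities. These are orthogonal, and
Bessel's inequality yields both regimes of \eqref{eq:rate} at once. For the
upper bound the machines threshold a norm or a random projection, and the
central machine counts votes. The first three moments of the chi-square
distribution replace the local limit theorem, so small values of $m$ and $d$
need no separate treatment. We do not recover the sharp multi-bit or private
coin rates of \cite{SVZ23}.

Several of the ideas we use are due to others. The prior with random signs is
classical \cite{IS03} and is the one used in \cite{SVZ22}. Bounding the average
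divergence of a message by a quadratic form in the local rule is a known device,
both under local privacy \cite{DJW13,ENU20} and in the chi-square contraction
method of \cite{ACT20a}. Orthogonality of scores or of likelihood ratio
increments is exploited for distributed estimation in \cite{HOW18,ACST20}, and
near-orthogonality of likelihood ratios underlies the statistical query and
1-bit sampling bounds of \cite{FGRVX17}. Our two local statistics are, up to
normalization, those of \cite{SVZ22}; random projections are also used in
\cite{ACT20,SVZ23}. What we add is the observation that the parity decomposition
diagonalizes the quadratic form for this problem exactly, together with the
shorter analysis of the tests.

Section \ref{sec:setting} fixes the model. Section \ref{sec:main} states the two
theorems, derives the lower bound from one lemma and constructs the tests, whose
risk is bounded in Section \ref{sec:proofUB}. The lemmas are proved in Sections
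\ref{sec:lemUB} and \ref{sec:lemLB}. The whole proof of the lower bound consists
of Sections \ref{sec:lower} and \ref{sec:lemLB}.

\section{Problem setting and notation}\label{sec:setting}

Machine $j\in\{1,\dots,m\}$ observes $X^{(j)}=\mu+\sqrt{m/n}\,Z^{(j)}$, with
$\mu\in\R^d$ unknown and $Z^{(1)},\dots,Z^{(m)}$ independent $N_d(0,I_d)$
vectors. For a given $\rho>0$ the hypotheses are $H_0:\mu=0$ and
$H_\rho:\|\mu\|\ge\rho$. We rescale to unit noise by putting
\[
\theta=\sqrt{n/m}\,\mu,\qquad
Y^{(j)}=\sqrt{n/m}\,X^{(j)}=\theta+Z^{(j)},\qquad
\delta=n\rho^2/m .
\]
The alternative then reads $\|\theta\|^2\ge\delta$.

A distributed test uses a public coin $U$, which has an arbitrary distribution
and is independent of the data. Given the data and $U=u$, the machines send
independent bits
\[
T^{(j)}\sim\Ber\big(f_{j,u}(Y^{(j)})\big),\qquad j=1,\dots,m,
\]
where $f_{j,u}(y)\in[0,1]$ is measurable in $(u,y)$. The central machine turns
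these bits into a decision $T\in\{0,1\}$. We also allow it to use $U$ and
randomness of its own. This only strengthens the lower bound, and the tests we
construct do not use this freedom. The class of all such tests is
$\mathcal T_{dist}$, and the risk of $T$ is
\[
\mathcal R(H_\rho,T)=P_0(T=1)+\sup_{\|\mu\|\ge\rho}P_\mu(T=0).
\]

\subsection{Notation}

The symbols $\wedge$ and $\vee$ stand for minimum and maximum, $\|\cdot\|$ for
the Euclidean norm, and $\Phi$ and $\varphi$ for the standard normal
distribution function and density. Throughout, $Z=(Z_1,\dots,Z_d)\sim
N_d(0,I_d)$. We let $S_\delta$ be a noncentral chi-square variable with $d$
degrees of freedom and noncentrality $\delta$, that is, a variable distributed
as $\|\theta+Z\|^2$ with $\|\theta\|^2=\delta$. The Kullback--Leibler divergence
$D_{KL}$ is additive over product measures and satisfies Pinsker's inequality
$\sup_A|P(A)-Q(A)|\le\sqrt{D_{KL}(P\|Q)/2}$, see \cite[Section 2.4]{Tsy09}.

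\section{Main results}\label{sec:main}

\subsection{Lower bound for the detection threshold}\label{sec:lower}

The first result is Theorem 1 of \cite{SVZ22}, where it is stated for
$c_\alpha\le(1-\alpha)^2/384$.

\begin{theorem}\label{thm:lower}
Let $\alpha\in(0,1)$ and $c_\alpha\le(1-\alpha)^2$. For all $n,m,d$,
\[
\rho^2<c_\alpha\frac{\sqrt{d(m\wedge d)}}{n}
\qquad\text{implies}\qquad
\inf_{T\in\mathcal T_{dist}}\mathcal R(H_\rho,T)>\alpha .
\]
\end{theorem}

We need one lemma, which limits how much a signal with random signs can change
the law of one bit. It is proved in Section \ref{sec:lemLB}.

\begin{lemma}\label{lem:bit}
Let $f:\R^d\to[0,1]$ be measurable and put $p(\theta)=\E f(\theta+Z)$. Let $R$
be uniform on $\{-1,1\}^d$ and let $\epsilon>0$ satisfy $d\epsilon^4\le1$. Then
\[
\E\big(p(\epsilon R)-p(0)\big)^2
\le(2\epsilon^2\vee d\epsilon^4)\,p(0)\big(1-p(0)\big).
\]
\end{lemma}

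\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $c=n\rho^2/\sqrt{d(m\wedge d)}$, so that $c<(1-\alpha)^2<1$, and let
$\epsilon=\sqrt{\delta/d}$. Every $\theta=\epsilon r$ with $r\in\{-1,1\}^d$
belongs to the alternative, and
\begin{equation}\label{eq:eps}
m\epsilon^2=c\sqrt{\frac{m\wedge d}{d}}\le c,\qquad
md\epsilon^4=c^2\,\frac{m\wedge d}{m}\le c .
\end{equation}

Fix $T\in\mathcal T_{dist}$ and write $p_{j,u}(\theta)=\E f_{j,u}(\theta+Z)$.
For fixed $\theta$ and given $U=u$, the bits are independent with laws
$\Ber(p_{j,u}(\theta))$. Define
\[
K_j(u,r)=D_{KL}\big(\Ber(p_{j,u}(\epsilon r))\,\big\|\,\Ber(p_{j,u}(0))\big).
\]
From $\log x\le x-1$ we get
$D_{KL}(\Ber(p)\|\Ber(q))\le(p-q)^2/(q(1-q))$ for $0<q<1$. Hence Lemma
\ref{lem:bit} and \eqref{eq:eps} give, for all $j$ and $u$,
\[
\E K_j(u,R)\le 2\epsilon^2\vee d\epsilon^4\le 2c/m .
\]
(If $p_{j,u}(0)\in\{0,1\}$, then $f_{j,u}$ is constant almost everywhere and
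$K_j(u,\cdot)=0$.)

By Pinsker's inequality, given $U=u$ the error probabilities of $T$ at
$\theta=0$ and at $\theta=\epsilon r$ add up to at least
$1-(\frac12\sum_jK_j(u,r))^{1/2}$. We average over $u$ and $r$, taking $R$
independent of $U$, and apply Jensen's inequality:
\[
\mathcal R(H_\rho,T)\ge1-\Big(\frac12\sum_{j=1}^m\E K_j(U,R)\Big)^{1/2}
\ge1-\sqrt c .
\]
The right-hand side exceeds $\alpha$ and does not depend on $T$.
\end{proof}

\subsection{Optimal tests attaining the lower bound}\label{sec:upper}

The second result contains Theorem 2 of \cite{SVZ22}, whose constant is at least
$(2^{12}e^2/3)\,\alpha^{-5/2}\log(16/\alpha)$ and hence larger than the one
below.

\begin{theorem}\label{thm:upper}
Let $\alpha\in(0,1)$ and $C_\alpha=192\,\alpha^{-2}\log(4/\alpha)$. For all
$n,m,d$, if
\begin{equation}\label{eq:upper}
\rho^2\ge C_\alpha\frac{\sqrt{d(m\wedge d)}}{n},
\end{equation}
then some $T\in\mathcal T_{dist}$ has $\mathcal R(H_\rho,T)\le\alpha$.
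\end{theorem}

Both of our tests count votes. For $0<q<q+\gamma<1$, let $\ell(k,q,\gamma)$ be
the smallest $i\in\{0,\dots,k\}$ that is at least as likely under
$\Bin(k,q+\gamma)$ as under $\Bin(k,q)$.

For $m\le d$ the coin is not used. Choose $t>0$ to maximize
$\Pr(S_\delta>t)-\Pr(S_0>t)$, call the maximum $\gamma$, and let
$q=\Pr(S_0>t)$. Lemma \ref{lem:chi} shows that the maximum exists and is
positive. The test is
\begin{equation}\label{eq:test1}
T^{(j)}=\ind\{\|Y^{(j)}\|^2>t\},\qquad
T_{m\le d}=\ind\Big\{\sum_{j=1}^mT^{(j)}\ge\ell(m,q,\gamma)\Big\}.
\end{equation}

For $m>d$ we have $m\ge2$, so we can form two disjoint groups $J_+$ and $J_-$ of
$k=\lfloor m/2\rfloor\ge m/3$ machines each. Let $U$ be uniform on the unit
sphere of $\R^d$, and put
\[
\Delta=\frac\alpha2\sqrt{\frac\delta d},\qquad
q=\Phi(-\Delta/2),\qquad \gamma=\Phi(\Delta/2)-\Phi(-\Delta/2).
\]
One group looks for the signal in the direction $U$ and the other in the
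direction $-U$:
\begin{equation}\label{eq:test2}
\begin{aligned}
T^{(j)}&=\ind\{\pm U^\top Y^{(j)}>\Delta/2\}\quad\text{for }j\in J_\pm,\\
T_{m>d}&=\ind\Big\{\Big(\sum_{j\in J_+}T^{(j)}\Big)\vee
\Big(\sum_{j\in J_-}T^{(j)}\Big)\ge\ell(k,q,\gamma)\Big\}.
\end{aligned}
\end{equation}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:proofUB}

We use the three lemmas of Section \ref{sec:lemUB}.

\subsection{Case 1: $m\le d$}

The bits in \eqref{eq:test1} are i.i.d. Their mean is $q$ under $H_0$ and, by
the monotonicity in Lemma \ref{lem:chi}, at least $q+\gamma$ under $H_\rho$.
Put $x=\gamma^2/(1-\gamma^2)$. Lemmas \ref{lem:vote} and \ref{lem:chi} give
\[
\mathcal R(H_\rho,T_{m\le d})^2\le(1-\gamma^2)^m=(1+x)^{-m}\le\frac1{mx}
\le\frac{24(d+\delta+4)}{m\delta^2}
\le\frac{120\,d}{m\delta^2}+\frac{24}{m\delta}.
\]
Condition \eqref{eq:upper} says that $m\delta\ge C_\alpha\sqrt{dm}$. So the last
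expression is at most $120/C_\alpha^2+24/C_\alpha\le144/C_\alpha\le\alpha^2$.

\subsection{Case 2: $m>d$}

Now \eqref{eq:upper} says that $m\delta\ge C_\alpha d$. The standard Gaussian
measure of the square $[-\Delta/2,\Delta/2]^2$ is $\gamma^2$, and that of its
inscribed disc is $1-e^{-\Delta^2/8}$. Thus $1-\gamma^2\le e^{-\Delta^2/8}$.
With $\ell=\ell(k,q,\gamma)$, let $e_0=\Pr(\Bin(k,q)\ge\ell)$ and
$e_1=\Pr(\Bin(k,q+\gamma)<\ell)$. By Lemma \ref{lem:vote},
\[
e_0+e_1\le e^{-k\Delta^2/16}
\le\exp\Big(-\frac{\alpha^2m\delta}{192\,d}\Big)\le\frac\alpha4 .
\]

Given $U$, the variables $U^\top Y^{(j)}$ are i.i.d.\ $N(U^\top\theta,1)$. Under
$H_0$ all bits in \eqref{eq:test2} therefore have mean $q$, and the type I error
is at most $2e_0$. Under $H_\rho$, Lemma \ref{lem:proj} with $\eta=\alpha/2$
gives $\Pr(|U^\top\theta|<\Delta)\le\alpha/2$. Whenever
$|U^\top\theta|\ge\Delta$, the bits of one of the groups have conditional mean
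at least $\Phi(\Delta/2)=q+\gamma$, so that group casts fewer than $\ell$ votes
with probability at most $e_1$. Altogether,
\[
\mathcal R(H_\rho,T_{m>d})\le2e_0+e_1+\alpha/2\le\alpha ,
\]
which proves the theorem. \qed

\section{Lemmas for Theorem \ref{thm:upper}}\label{sec:lemUB}

The first lemma is the binomial case of the classical bound on testing errors by
the Hellinger affinity, cf.\ \cite[Section 2.4]{Tsy09}.

\begin{lemma}\label{lem:vote}
Let $0<q<q+\gamma<1$ and $\ell=\ell(k,q,\gamma)$. For every $p\in[q+\gamma,1]$,
\[
\Pr(\Bin(k,q)\ge\ell)+\Pr(\Bin(k,p)<\ell)\le(1-\gamma^2)^{k/2}.
\]
\end{lemma}

\begin{proof}
The second term is nonincreasing in $p$, so we may take $p=q+\gamma$. Let $b_p$
and $b_q$ be the two binomial mass functions. As $b_p(i)/b_q(i)$ increases with
$i$, the left-hand side equals
\[
\sum_i b_p(i)\wedge b_q(i)\le\sum_i\sqrt{b_p(i)b_q(i)}
=\Big(\sqrt{pq}+\sqrt{(1-q)(1-p)}\Big)^k .
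\]
By Cauchy--Schwarz, the square of the expression in brackets is at most
$(p+1-q)(q+1-p)=1-\gamma^2$.
\end{proof}

The next proof uses the familiar fact that, among densities with a given upper
bound, a uniform density has the smallest second moment.

\begin{lemma}\label{lem:chi}
For each $t$, $\Pr(S_\delta>t)$ is nondecreasing in $\delta$. For $\delta>0$,
the function $G(t)=\Pr(S_\delta>t)-\Pr(S_0>t)$ attains a maximum
$\gamma\in(0,1)$ at some $t>0$, and
\[
\frac{1-\gamma^2}{\gamma^2}\le\frac{24(d+\delta+4)}{\delta^2}.
\]
\end{lemma}

\begin{proof}
Write $S_\delta=(Z_1+\sqrt\delta)^2+Z_2^2+\dots+Z_d^2$. For $s,x\ge0$ the
derivative of $\Pr(|Z_1+s|>x)$ in $s$ is $\varphi(x-s)-\varphi(x+s)\ge0$.
Conditioning on $Z_2,\dots,Z_d$ gives the monotonicity, and in particular
$G\ge0$.

By Fubini's theorem, $\int h'G=\E h(S_\delta)-\E h(S_0)$ for every polynomial
$h$. The mean, variance and third central moment of $S_\delta$ are $d+\delta$,
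$2d+4\delta$ and $8d+24\delta$, as one reads off from
$\log\E e^{sS_\delta}=\delta s/(1-2s)-\frac d2\log(1-2s)$. With
$t_0=d+\delta/2$ it follows that
\begin{align*}
\E(S_\delta-t_0)^3&=8d+24\delta+3\delta(d+2\delta)+\delta^3/8,\\
\E(S_0-t_0)^3&=8d-3\delta d-\delta^3/8 .
\end{align*}
The choices $h(t)=t$ and $h(t)=(t-t_0)^3/3$ therefore give
\begin{equation}\label{eq:moments}
\int G(t)\,dt=\delta,\qquad
\int(t-t_0)^2G(t)\,dt=\frac{\delta^3}{12}+2\delta(d+\delta+4).
\end{equation}

The function $G$ is continuous, smaller than $1$ and not identically zero, and
it vanishes on $(-\infty,0]$ and at infinity. So it attains a maximum
$\gamma\in(0,1)$ at some $t>0$. Let $w=\delta/(2\gamma)$ and
$G_0(t)=\gamma\ind\{|t-t_0|\le w\}$. Then $\int G_0=\int G$, and
$((t-t_0)^2-w^2)(G(t)-G_0(t))\ge0$ for every $t\in\R$. Integrating this
inequality yields
\[
\int(t-t_0)^2G(t)\,dt\ge\int(t-t_0)^2G_0(t)\,dt=\frac{\delta^3}{12\gamma^2}.
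\]
Comparison with \eqref{eq:moments} finishes the proof.
\end{proof}

The last lemma is a standard small-ball estimate.

\begin{lemma}\label{lem:proj}
If $U$ is uniform on the unit sphere of $\R^d$, $\theta\ne0$ and $0<\eta<1$,
then $\Pr(|U^\top\theta|<\eta\|\theta\|/\sqrt d)\le\eta$.
\end{lemma}

\begin{proof}
By rotation invariance we may take $\theta$ along the first axis and
$U=Z/\|Z\|$. With $W=Z_2^2+\dots+Z_d^2$, the event becomes
$|Z_1|<\eta\sqrt{W/(d-\eta^2)}$. Since $\Pr(|Z_1|<x)\le x$ for $x\ge0$,
conditioning on $W$ and applying Jensen's inequality bounds its probability by
$\eta\sqrt{(d-1)/(d-\eta^2)}\le\eta$.
\end{proof}

\section{Lemma for Theorem \ref{thm:lower}}\label{sec:lemLB}

\begin{proof}[Proof of Lemma \ref{lem:bit}]
Write $\langle g,h\rangle=\E\, g(Z)h(Z)$, and let
\[
a(x)=e^{-\epsilon^2/2}\cosh(\epsilon x),\qquad
b(x)=e^{-\epsilon^2/2}\sinh(\epsilon x).
\]
For $r\in\{-1,1\}^d$, the density of $N_d(\epsilon r,I_d)$ with respect to
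$N_d(0,I_d)$ is
\begin{equation}\label{eq:LR}
\prod_{i=1}^de^{\epsilon r_iz_i-\epsilon^2/2}
=\prod_{i=1}^d\big(a(z_i)+r_ib(z_i)\big)
=1+\sum_{A\subseteq\{1,\dots,d\}}r_A\,\psi_A(z),
\end{equation}
where $r_A=\prod_{i\in A}r_i$ and
\[
\psi_\emptyset(z)=\prod_{i=1}^da(z_i)-1,\qquad
\psi_A(z)=\prod_{i\in A}b(z_i)\prod_{i\notin A}a(z_i)
\quad\text{for }A\ne\emptyset .
\]
Each $\psi_A(Z)$ has mean zero, because $\E a(Z_1)=1$ and $\E b(Z_1)=0$. The
function $\psi_A$ is odd in $z_i$ for $i\in A$ and even in $z_i$ for
$i\notin A$, so the $\psi_A$ are pairwise orthogonal.

Next we bound their norms. From $\E\cosh(2\epsilon Z_1)=e^{2\epsilon^2}$ we get
$\E a(Z_1)^2=\cosh\epsilon^2$ and $\E b(Z_1)^2=\sinh\epsilon^2$. As
$d\epsilon^4\le1$, we also have
$(\cosh\epsilon^2)^d\le e^{d\epsilon^4/2}\le1+d\epsilon^4\le2$. Hence
\begin{align*}
\langle\psi_\emptyset,\psi_\emptyset\rangle
&=(\cosh\epsilon^2)^d-1\le d\epsilon^4,\\
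\langle\psi_A,\psi_A\rangle
&=(\cosh\epsilon^2)^d(\tanh\epsilon^2)^{|A|}\le2\epsilon^2
\qquad\text{for }A\ne\emptyset .
\end{align*}

Let $g=f-p(0)$. By \eqref{eq:LR},
$p(\epsilon r)-p(0)=\sum_Ar_A\langle g,\psi_A\rangle$. The random variables
$R_A$ are orthonormal, so Bessel's inequality for the orthogonal system
$(\psi_A)$ gives
\[
\E\big(p(\epsilon R)-p(0)\big)^2=\sum_A\langle g,\psi_A\rangle^2
\le(2\epsilon^2\vee d\epsilon^4)\,\langle g,g\rangle .
\]
Finally, $f^2\le f$ implies $\langle g,g\rangle\le p(0)(1-p(0))$.
\end{proof}

\end{document}
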